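\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbf{F}}
\def\K{\mathbf{K}}
\def\Z{\mathbf{Z}}
\def\kk{\Bbbk}
\def\OO{\mathcal{O}}
\def\UU{\mathcal{U}}
\def\MM{\mathcal{M}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\m{\mathfrak{m}}
\def\bb{\mathfrak{b}}
\def\tor{\mathfrak{t}}
\def\n{\underline{n}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
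\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\baselineskip=13pt

\title{Three-halves generation of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $3/2$-generated simple Lie algebras over finite fields, and more generally over perfect fields, of characteristic $p>3$. They are the forms of the classical, Zassenhaus, Albert--Zassenhaus and Melikian algebras. We also prove that every finite simple Lie algebra of characteristic $p>3$ is $2$-generated.
\end{abstract}

\maketitle

\section{Introduction}

Two theorems are basic to the theory of generation of finite simple groups. The first, due to Steinberg \cite{Ste62} and Aschbacher and Guralnick \cite{AG84}, says that these groups are \emph{$2$-generated}. The second, due to Guralnick and Kantor \cite{GK00}, says that they are \emph{$3/2$-generated}: every nontrivial element has a \emph{mate}, an element together with which it generates the group. Whether the same holds for finite-dimensional simple Lie algebras was asked in \cite[Questions 2.3 and 2.4]{GKPS06}, see also \cite[Problem 5]{PS06}.

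Over \emph{infinite fields}, a good part of the answer is known. Both properties hold in characteristic $0$, by Kuranishi \cite{Kur51} and Ionescu \cite{Ion76}. Over an algebraically closed field of characteristic $p>3$, a simple Lie algebra is classical, of Cartan type, or Melikian \cite{PS08}. Bois \cite{Boi09} proved that all of these are $2$-generated and that the classical ones are $3/2$-generated. He also showed \cite{Boi09,Boi08} that the only $3/2$-generated \emph{graded} algebras of Cartan type are the Zassenhaus algebras. His work leaves $3/2$-generation open for the nongraded algebras of Cartan type and for the Melikian algebras.

Over \emph{finite fields}, generic elements are not available, and the results we know of concern only $2$-generation of classical algebras. Cantor, Jezernik and Zozaya \cite{CJZ25} proved that $\mathfrak{psl}_n(\F_q)$ is $2$-generated unless $(n,p)$ is $(3,3)$ or $(4,2)$. Choudhary, Kishnani and Singh \cite{CKS26} treated the other split classical algebras in odd characteristic, and Barbieri, Jezernik and Mi\v{s}\v{c}i\v{c} \cite{BJM25} studied random pairs in classical algebras of fixed type over large prime fields. In this paper we answer both questions for all finite simple Lie algebras of characteristic $p>3$.

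Let $L$ be a finite-dimensional nonabelian simple Lie algebra. We write $\K$ for its centroid, $\kk$ for an algebraic closure of $\K$, and $\bar L$ for the simple Lie algebra $L\otimes_\K\kk$.

\begin{maintheorem}\label{thm:A}
A simple Lie algebra $L$ over a perfect field of characteristic $p>3$ is $3/2$-generated if and only if $\bar L$ is one of the following:
\begin{enumerate}[(i)]
\item a classical algebra (the types $E$, $F$, $G$ included),
\item a Zassenhaus algebra $W(1;n)$,
\item an Albert--Zassenhaus algebra $H(2;\n;\Phi(1))$,
\item a Melikian algebra $\MM(n_1,n_2)$, where $p=5$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Every finite simple Lie algebra of characteristic $p>3$ is generated by two elements, even as a Lie ring.
\end{maintheorem}

To our knowledge, Theorem \ref{thm:A} is new already over algebraically closed fields, where it adds the families (iii) and (iv) to those found by Bois and shows that there are no others. The exceptions of \cite{CJZ25} show that Theorem \ref{thm:B} fails for $p=2$ and for $p=3$. For classical algebras we obtain a uniform statement, which also covers characteristic $3$. For $p>3$ it contains the analogue of the theorem of Breuer, Guralnick and Kantor \cite{BGK08} that any two nontrivial elements of a finite simple group have a common mate.

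\begin{maintheorem}\label{thm:C}
Let $L$ be a split or twisted classical simple Lie algebra over a finite field $\F_q$ of odd characteristic $p$, not of type $A_2$ or $G_2$ if $p=3$. There is an element $x\in L$ with the following property. For any nonzero $c_1,\dots,c_s\in L$ with $2s<q$, some conjugate of $x$ generates $L$ as a Lie ring together with each one of the $c_i$.
\end{maintheorem}

The proofs are organized as follows. We first introduce \emph{separated elements} (Section \ref{sec:separated}), which extend the use of nonsplit tori and normal bases in \cite{CJZ25}. In \emph{classical type} (Section \ref{sec:classical}), we find a torus for which one or two Galois orbits of root spaces generate everything. In \emph{Cartan type} (Section \ref{sec:cartan}), a nonsplit torus of degree zero gives $2$-generation. For the families (ii)--(iv) we construct \emph{Singer elements} (Section \ref{sec:singer}), vector fields whose nonzero eigenvalues form a single Galois orbit. As in \cite{GK00}, the point is that such elements lie in very few subalgebras. The case of \emph{infinite fields} (Section \ref{sec:infinite}) is then deduced from that of finite fields. Finally we describe the \emph{obstructions} (Section \ref{sec:obstructions}). In Cartan type, a mate for an element of top degree forces the defining differential form to be conformally constant in a commuting frame, and this leaves only the families (ii) and (iii).

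\section{Separated elements}\label{sec:separated}

Until the end of Section \ref{sec:singer}, the algebra $L$ is finite and $\K=\F_q$ with $q=p^e$. Generation is understood over $\F_p$, which is the strongest sense. We write $\sigma$ for the semilinear Frobenius automorphism of $\bar L$ with fixed points $L$, and call $\sigma$-stable objects \emph{rational}.

For $x\in L$, let $L=L^0(x)\oplus L^1(x)$ be the Fitting decomposition of $\ad x$, and let $c^1\in L^1(x)$ denote the component of an element $c$. Recall that $L^1(x)+[L^1(x),L^1(x)]$ is an ideal, so $L^1(x)$ generates $L$ unless it is zero. Let $\Sigma$ be the set of nonzero eigenvalues of $\ad x$ on $\bar L$. We call $x$ \emph{separated} if the sets $\Sigma,\Sigma^p,\dots,\Sigma^{p^{e-1}}$ are pairwise disjoint.

\begin{lemma}\label{lem:separated}
If $x$ is separated, then the Lie ring generated by $x$ and $c$ contains the $\K$-subalgebra generated by $\K[\ad x]\,c^1$.
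\end{lemma}

\begin{proof}
Write the characteristic polynomial of $\ad x$ over $\K$ as $T^rf(T)$ with $f(0)\ne0$. The $e$ conjugates of $f$ over $\F_p$ are pairwise coprime. Hence the map
\[
\F_p[T]\to\F_p[T]/(T^r)\times\K[T]/(f)
\]
is onto, as one sees by tensoring with $\K$ and applying the Chinese remainder theorem. Thus $\F_p[\ad x]\,c$ contains $\K[\ad x]\,c^1$. The Lie ring generated by a $\K$-subspace is a $\K$-subalgebra.
\end{proof}

The eigenvalues of our elements come from the next lemma, a general form of the construction of sharply traceless elements in \cite{CJZ25}.

\begin{lemma}\label{lem:chi}
Let $w$ be an automorphism of a finite $\F_p$-space $\Lambda$, and suppose that $\Lambda$ is a cyclic $\F_p[w]$-module. Then there is an additive injection $\chi\colon\Lambda\to\kk$ with $\chi(w\lambda)=\chi(\lambda)^q$ such that the sum of the groups $\chi(\Lambda)^{p^i}$, $0\le i<e$, is direct.
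\end{lemma}

\begin{proof}
Write $\Lambda=\F_p[T]/(f)$. Setting $T=S^e$, we have
\[
\textstyle\Lambda'=\F_p[S]/(f(S^e))=\bigoplus_{i<e}S^i\Lambda .
\]
As $f(0)\ne0$, the polynomial $f(S^e)$ divides some $S^r-1$, so $\Lambda'$ embeds in the module $\F_p[S]/(S^r-1)$. By the normal basis theorem, this module is isomorphic to $\F_{p^r}$ with $S$ acting as the $p$-th power map.
\end{proof}

We apply this to a rational toral subalgebra $\tor$ whose weights span an $\F_p$-form $\Lambda$ of $\tor^*$. The Frobenius acts on $\Lambda$ by the map $w$ with $(w\lambda)(\sigma t)=\lambda(t)^q$. If $\Lambda$ is cyclic, then the element $t\in\tor$ defined by
\begin{equation}\label{eq:t}
\lambda(t)=\chi(\lambda)\qquad(\lambda\in\Lambda)
\end{equation}
is rational, and distinct weights take distinct values on it.

\section{Classical type}\label{sec:classical}

Let $L$ be as in Theorem \ref{thm:C}. Thus $L$ is the quotient by its centre of the Lie algebra of a simply connected simple algebraic group $G$ over $\F_q$, with root system $\Phi$. For $p>3$, every finite $L$ with $\bar L$ classical has this form \cite[Chapter IV]{Sel67}. Under our assumptions on $p$, the roots are nonzero and pairwise distinct on a Cartan subalgebra $\tor$ of $\bar L$ (see \cite{CR09} for $p=3$), and $[\bar L_\alpha,\bar L_\beta]=\bar L_{\alpha+\beta}$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots.

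\subsection{Orbits of roots}

The group $G$ determines a coset of the Weyl group in $\Aut(\Phi)$. By Lang's theorem, every element $w$ of this coset is the action of the Frobenius on the roots of some rational $\tor$.

\begin{lemma}\label{lem:orbit}
Unless $G$ is split of type $D_n$, we can choose $w$ and a root $\alpha$ so that the $w$-orbit of $\alpha$ generates $\Z\Phi$ as a monoid.
\end{lemma}

\begin{proof}
If $w$ has no nonzero fixed vector, then every orbit sums to zero. So it is enough to find such a $w$ with $\Z[w]\alpha=\Z\Phi$. Let $\pi_n$ be the cycle $e_1\mapsto\dots\mapsto e_n\mapsto e_1$ and let $\nu_n$ be the signed cycle $e_1\mapsto\dots\mapsto e_n\mapsto-e_1$. The following choices work by inspection.
\[
\begin{array}{c|ccccc}
 & A_{n-1} & {}^2A_{n-1},\ n\text{ odd} & {}^2A_{n-1},\ n\text{ even} & B_n & C_n,\ {}^2D_n\\ \hline
w & \pi_n & -\pi_n & -\pi_{n-1} & \nu_n & \nu_n\\
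\alpha & e_1-e_2 & e_1-e_2 & e_1-e_n & e_1 & e_1-e_2
\end{array}
\]
For $G_2$, take a rotation of order $6$ and a short root.

For $F_4$ and ${}^3D_4$, identify $\Z\Phi$ with the Hurwitz quaternions. Take $\alpha=1$ and $w(z)=\rho zi$, where $\rho=(-1+i+j+k)/2$ has order $3$. Then $w^6=-1$, and the orbit contains the basis $1,i,\rho,\rho i$ of the lattice. The element $w^4$ has order $3$ and no fixed vector, so it is not in the Weyl group of $D_4$. Hence $w$ and $w^{-1}$ lie in the two triality cosets.

For $E_n$, take the Coxeter element $w=s_1\cdots s_n$ in Bourbaki's numbering, and let $\varpi_i$ be the fundamental weights. The vectors $(1-w)\varpi_i=s_1\cdots s_{i-1}\alpha_i$ are roots and form a basis of $\Z\Phi$. So $\alpha=(1-w)\varpi_n$ works provided that $\Z[w]\varpi_n$ is the whole weight lattice. Applying $s_1\cdots s_{i-1}$ to $\alpha_i=2\varpi_i-\sum_{j\sim i}\varpi_j$ gives
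\[
\textstyle(1+w)\varpi_i=\sum_{j\sim i,\,j>i}\varpi_j+\sum_{j\sim i,\,j<i}w\varpi_j .
\]
Work modulo $\Z[w]\varpi_n$. The relations for $i=n,\dots,5$ give $\varpi_{n-1}=\dots=\varpi_4=0$. Those for $i=4$ and $i=2$ give $\varpi_3=-\varpi_2$ and $(1+w)\varpi_2=0$. Then $i=3$ gives $\varpi_1=0$, and $i=1$ gives $\varpi_3=0$, as required. In type $E_6$ the Coxeter element does not have the eigenvalue $-1$, so $-w$ works for ${}^2E_6$.
\end{proof}

In split type $D_n$ we take $w=\pi_n$ and two roots, $\alpha=e_1+e_2$ and $\beta=-e_1-e_3$. Since $\alpha+\beta=e_2-e_3$, the monoid generated by their orbits contains the root lattice of $A_{n-1}$, and so equals $\Z\Phi$. In the other types put $\beta=\alpha$.

In all cases the $\F_p$-span $\Lambda$ of the roots in $\tor^*$ is cyclic, being generated by $\alpha$, or by $e_1$ in split type $D_n$. Let $x\in L$ be the separated element given by \eqref{eq:t}.

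\begin{lemma}\label{lem:components}
If the root components $c_\alpha$ and $c_\beta$ of $c\in L$ are nonzero, then $x$ and $c$ generate $L$.
\end{lemma}

\begin{proof}
The set $\Psi$ of roots $\gamma$ with $c_\gamma\ne0$ is $w$-stable, and $\K[\ad x]\,c^1$ spans $\bigoplus_{\gamma\in\Psi}\bar L_\gamma$ over $\kk$. Every root $\gamma$ is a sum $\gamma_1+\dots+\gamma_r$ of elements of $\Psi$. Some $\gamma_i$ has positive inner product with $\gamma$, and then $\gamma-\gamma_i$ is zero or a root. By induction on $r$, the root spaces indexed by $\Psi$ generate $\bar L_\gamma$. Hence they generate $\bar L$, and Lemma \ref{lem:separated} applies.
\end{proof}

\subsection{Moving elements into position}

Over an algebraically closed field, a generic conjugate of $c$ has nonzero root components \cite{Boi09}. Here is a substitute over $\F_q$.

\begin{lemma}\label{lem:avoid}
Let $\Gamma$ be a finite matrix group over $\kk$ generated by subgroups $\{u_j(t)\mid t\in\F_q\}$, where the entries of each $u_j(t)$ are polynomials of degree at most $d$. Let $f_1,\dots,f_r$ be linear functions of the matrix entries, none of which vanishes identically on $\Gamma$. If $rd<q$, then they are all nonzero at some element of $\Gamma$.
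\end{lemma}

\begin{proof}
Some product $u_{j_1}(t_1)\cdots u_{j_l}(t_l)$ maps $\F_q^{\,l}$ onto $\Gamma$. The pullback of $f_1\cdots f_r$ is a nonzero polynomial of degree less than $q$ in each variable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We need $g\in G(\F_q)$ such that every $gc_i$ satisfies the hypothesis of Lemma \ref{lem:components}. The group $G(\F_q)$ is quasisimple or $\SL_2(\F_3)$, so it is generated by the conjugates of the highest root subgroup of a rational Borel subgroup. These act on $\bar L$ by polynomials of degree at most $2$. Moreover, $\bar L$ is an irreducible $G$-module with restricted highest weight, so it is irreducible for $G(\F_q)$ by Steinberg's theorem \cite{Ste63}. By Lemma \ref{lem:avoid}, any $s<q/2$ nonzero vectors can be moved simultaneously off a given hyperplane of $\bar L$. This finishes the proof when $\alpha=\beta$.

In split type $D_n$, write $L=L_-\oplus\mathfrak{gl}_n(\F_q)\oplus L_+$, where $L_\pm$ are the two blocks of alternating matrices. We may take $\tor$ in the middle summand, with $\bar L_\alpha\subseteq\bar L_+$ and $\bar L_\beta\subseteq\bar L_-$. First move the elements $c=c_i$ so that all $c_-\ne0$. Next apply $\exp(\ad z)$ with $z\in L_+$. This fixes $c_-$ and replaces $c_+$ by a quadratic function of $z$ with nonzero leading part $-zc_-z$. Since $2s<q$, some $z$ makes all $c_+$ nonzero. Finally, $\SL_n(\F_q)$ is irreducible on both $\bar L_+$ and $\bar L_-$, and its transvection subgroups act there by polynomials of degree $1$. Apply Lemma \ref{lem:avoid} with $d=1$ and $r=2s$.
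\end{proof}

\subsection{Even characteristic}

Theorem \ref{thm:C} does not extend to $p=2$, and for the algebras studied in \cite{CJZ25} we get a complete answer.

\begin{corollary}
A simple Lie algebra $\mathfrak{psl}_n(\F_q)$ is $3/2$-generated if and only if $p$ is odd and $(n,p)\ne(3,3)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:C} and \cite{CJZ25}, only the case $p=2$, $n\ge3$ remains. Let $c(u)=f(u)v$ be a traceless map of rank one, and let $y$ be traceless. If $v$ is not a cyclic vector for $y$, then $c$ and $y$ have a common proper invariant subspace. Otherwise
\[
B\big(g(y)v,h(y)v\big)=f\big(g(y)h(y)v\big)\qquad(g,h\in\F_q[T])
\]
defines a nonzero symmetric form for which $c$, $y$ and the scalars are self-adjoint. In characteristic $2$, the self-adjoint maps form a Lie algebra. It does not contain $\mathfrak{sl}_n$, since $B(e_i,e_l)=0$ whenever $E_{ij}$ is self-adjoint and $l\ne j$. So the image of $c$ has no mate.
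\end{proof}

\section{Cartan type}\label{sec:cartan}

From now on $p>3$.

\subsection{The algebras}

Let $\hat\OO$ be the completed divided power algebra in $x_1,\dots,x_m$. Let $\OO=\OO(m;\n)$ be the span of the monomials $x^{(a)}$ with $a_i<p^{n_i}$, and let $\m$ be its maximal ideal. As an algebra, $\OO$ is a truncated polynomial ring in $N=n_1+\dots+n_m$ variables. Put
\[
\textstyle\theta_i=x_i^{(p^{n_i}-1)},\qquad\delta=\theta_1\cdots\theta_m,\qquad W=W(m;\n)=\bigoplus_i\OO\partial_i ,
\]
and let $\UU$ be the group of units $u\in\hat\OO$ with $\partial_i(u)/u\in\OO$ for all $i$. A simple algebra $\bar L$ of Cartan type is the last term of the derived series of one of the following algebras, where $u\in\UU$.
\begin{itemize}
\item[$\mathsf W$:] The algebra $W$ itself.
\item[$\mathsf S$:] The annihilator in $W$ of $\omega=u\,dx_1\wedge\dots\wedge dx_m$, where $m\ge3$.
\item[$\mathsf H$:] The annihilator $H(\omega)$ of a closed nondegenerate $2$-form $\omega$ with coefficients in $u\OO$.
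\item[$\mathsf K$:] The stabilizer of $\OO\omega$, where $m\ge3$ is odd and $\omega$ is the standard contact form.
\end{itemize}
The \emph{Zassenhaus algebras} are those of type $\mathsf W$ with $m=1$. By \emph{Albert--Zassenhaus algebras} we mean those of type $\mathsf H$ with $m=2$ and $u\notin\OO$. In that case $H(\omega)$ is itself simple, of dimension $p^N$, and is usually denoted $H(2;\n;\Phi(1))$.

Give each $x_i$ degree $1$, except that $x_m$ has degree $2$ in type $\mathsf K$, and put $d=\deg\delta$. The grading of $W$ induces a filtration $\bar L_{(j)}$ of $\bar L$. We use the following standard facts, which hold over any algebraically closed field of characteristic $p>3$. For these and for the list above, see \cite[Chapters 4 and 6]{Str04}, \cite[Section 3]{PS06} and \cite{Skr19}.

\begin{enumerate}[(F1)]
\item The filtration is determined by $\bar L_{(0)}$, which is the unique proper subalgebra of maximal dimension. It is therefore stable under semilinear automorphisms. Moreover, $\bar L+\m W=W$.
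\item The algebra $\g=\gr\bar L$ satisfies $\s\subseteq\g\subseteq X$, where $X$ is the graded algebra defined by the standard form of the same type and $\s=X^{(2)}$ is simple. The three algebras agree in degrees at most $0$. We have $\dim X/\s\le m+1$ and $\dim\s\ge p^m-2$.
\item The space $V=\g_{-1}$ generates $\g_{<0}$, and no nonzero element of $\g_{\ge0}$ centralizes $V$. According to the type, $\g_0$ is $\mathfrak{gl}(V)$, $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{csp}(V)$. We have $\g_{<0}=V$ except in type $\mathsf K$, where $\g_{<0}$ is a Heisenberg algebra and $[\g_{-2},\s_1]\ne0$.
\item Let $\s_h$ be the top component of $\s$. In type $\mathsf W$, we have $h=d-1$ and $\s_h=\delta V$. In type $\mathsf S$, we have $h=d-2$, and $\s_h=X_{\ge h}\cong\bigwedge^2V$ is spanned by the fields $v_1(\delta)v_2-v_2(\delta)v_1$ with $v_i\in V$. In types $\mathsf H$ and $\mathsf K$, the top component of $X$ is a line $\kk\Delta$ of degree $d-2$. In type $\mathsf K$ with $p\nmid m+3$ we have $\s_h=\kk\Delta$, and otherwise $\s_h=[V,\Delta]$.
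\end{enumerate}
The ideal generated by $\s_h$ is all of $\s$, so
\begin{equation}\label{eq:down}
\s_{j-1}=[V,\s_j]\qquad(j\le h).
\end{equation}

\subsection{Two generators}

\begin{proposition}\label{prop:two}
If $L$ is finite and $\bar L$ is of Cartan type with $m\ge2$, then $L$ is $2$-generated.
\end{proposition}

Following Bois \cite{Boi09}, we use a torus of $\g_0$ to separate the components of the second generator. Our torus is nonsplit, and we pass from $\s$ to $\bar L$ by means of the following lemma.

\begin{lemma}\label{lem:codim}
Let $m\ge2$, and let $M\subseteq\bar L$ be a subalgebra of codimension at most $m+1$ with $\gr M\supseteq\s_{\le1}$. Then $M=\bar L$.
\end{lemma}

\begin{proof}
Suppose not. Put $M_0=M$ and $M_{i+1}=\{a\in M_i\mid[a,\bar L]\subseteq M_i\}$. This chain reaches $0$ by simplicity, and $[M_1,M_i]\subseteq M_{i+1}$. So $M_1$, the kernel of the action of $M$ on $\bar L/M$, is a nilpotent ideal of $M$. It is nonzero, because $\dim M\ge p^m-m-3>(m+1)^2$. Hence $J=\gr M_1$ is a nonzero nilpotent graded ideal of $\gr M$. By (F3) it meets the irreducible $\g_0$-module $V$, and so contains it. Then $V=[[V,\s_1],V]\subseteq[J,V]$, contradicting nilpotency.
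\end{proof}

The filtration is rational by (F1), so $\sigma$ acts on $\g$ and preserves $\s=\g^{(2)}$. Choose a rational Coxeter torus in $\SL(V)$ for the types $\mathsf W,\mathsf S$, and in $\Sp(V)$ for the types $\mathsf H,\mathsf K$. Let $\tor\subseteq\g_0$ be the corresponding diagonal subalgebra. The Frobenius permutes the weights of $\tor$ on $V$ transitively, so their $\F_p$-span $\Lambda$ is cyclic. All weights of $\g$ lie in $\Lambda$. Indeed, if $t\in\tor$ satisfies $t^p=t$ on $V$, then $(\ad t)^p-\ad t$ is a derivation of degree $0$ that kills $V$, and so vanishes by (F3).

\begin{lemma}\label{lem:B}
There is a rational homogeneous $\tor$-submodule $B\subseteq\s$ such that $V$ and $B$ generate $\s$, and the weights of $V\oplus B$ are nonzero and of multiplicity one.
\end{lemma}

\begin{proof}
In types $\mathsf W$ and $\mathsf S$, let $\epsilon_1,\dots,\epsilon_m$ be the weights of $V$, and take $B=\s_h$. The weights of $B$ are $\epsilon_i+\sum_j\epsilon_j$ in type $\mathsf W$, and $\epsilon_i+\epsilon_j$ with $i<j$ in type $\mathsf S$. The only linear relation among the $\epsilon_i$ is $\sum_j\epsilon_j=0$ in type $\mathsf S$, where $m\ge3$. So the condition on weights holds, and generation follows from \eqref{eq:down}.

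In types $\mathsf H$ and $\mathsf K$, the space $V$ has a symplectic basis $v_{\pm1},v_{\pm2},\dots$ of weights $\zeta+\epsilon_i$, where $\epsilon_{-i}=-\epsilon_i$. Here $\zeta=0$ in type $\mathsf H$, while in type $\mathsf K$ the weight $\zeta$ is independent of the $\epsilon_i$. The line $\kk\Delta$ is killed by $\mathfrak{sp}(V)$. In type $\mathsf K$ its degree is $d-2\equiv-(m+3)$ modulo $p$, so its weight is $(m+3)\zeta$. If this weight is nonzero, take $B=\kk\Delta=\s_h$.

In the remaining cases $\g_0$ centralizes $\Delta$. By \eqref{eq:down}, the space $\s_{h+1-j}$ is obtained by applying to $\Delta$ the elements of degree $-j$ in the enveloping algebra of $\g_{<0}$. In particular, $\s_{h-1}$ is a quotient of the $\g_0$-module $S^2V\oplus\g_{-2}$, whose first summand is irreducible and nontrivial for $\mathfrak{sp}(V)$. Let $B$ be spanned by the images of $\g_{-2}$ and of the products $v_iv_j$ with $i\ne-j$. It is rational, being the sum of the $\mathfrak{sp}(V)$-invariants and the weight spaces of weight different from $2\zeta$ in $\s_{h-1}$. Its weights are among the $2\zeta+\epsilon_i+\epsilon_j$ with $i\ne-j$, together with $2\zeta$ in type $\mathsf K$. As $p>3$, the condition on weights holds.

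Among any three of the vectors $v_i$, there are two whose indices are not opposite. Hence $[V,B]=\s_{h-2}$ by the Poincar\'e--Birkhoff--Witt theorem. So the subalgebra generated by $V$ and $B$ contains $\s_{\le h-2}$. As $h\ge5$, it contains $\s_{\le1}$, and therefore also the $\g_0$-module generated by $B$, which is $\s_{h-1}$. Its codimension in $\s$ is thus at most $m$, and Lemma \ref{lem:codim} applied to $\s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Take $t\in\tor$ as in \eqref{eq:t} and lift it to a rational element $x\in\bar L_{(0)}$. The eigenvalues of $\ad x$ are those of $\ad t$ on $\g$, so $x$ is separated. The characteristic polynomials $f_V,f_B\in\K[T]$ of $\ad t$ on $V$ and $B$ are separable, coprime, and prime to $T$. In particular, $V$ and $B$ have rational cyclic vectors. By primary decomposition, these lift to rational elements $a$ and $b$, in the corresponding terms of the filtration, that are killed by powers of $f_V(\ad x)$ and $f_B(\ad x)$ respectively.

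Put $y=a+b\in L^1(x)$, and let $M$ be the $\K$-subalgebra generated by
\[
\K[\ad x]\,y=\K[\ad x]\,a\oplus\K[\ad x]\,b .
\]
Then $\gr(M\otimes\kk)$ contains $V$ and $B$, and hence $\s$. By (F2) and Lemma \ref{lem:codim}, we have $M=L$. By Lemma \ref{lem:separated}, the elements $x$ and $y$ generate $L$.
\end{proof}

\section{Singer elements}\label{sec:singer}

The goal of this section is the following result. Together with Theorem \ref{thm:C} and Proposition \ref{prop:two}, it proves Theorem \ref{thm:B}.

\begin{theorem}\label{thm:finite}
If $L$ is finite and $\bar L$ is a Zassenhaus, Albert--Zassenhaus or Melikian algebra, then $L$ is $3/2$-generated.
\end{theorem}

\subsection{Simple derivations}

In the next two lemmas, $\OO$ is defined over an arbitrary perfect field $\K$. A derivation $E\in W$ is called \emph{simple} if it stabilizes no ideal of $\OO$ other than $0$ and $\OO$. The first lemma is of a well-known kind, compare \cite{Ree56,Pre92}.

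\begin{lemma}\label{lem:simple}
If $E\in W$ is not simple, then it stabilizes a proper ideal not contained in $\m^2$. If $E$ is simple, then the following hold.
\begin{enumerate}[(a)]
\item The kernel of $E$ is $\K$. The functionals $f\mapsto(E^if)(0)$ with $0\le i<p^N$ are linearly independent, and $P(E)=0$ for a monic $p$-polynomial $P$ of degree $p^N$.
\item The centralizer $\bb$ of $E$ in $W$ is abelian, and $W=\OO\otimes\bb$. Every $\OO$-submodule of $W$ normalized by $E$ equals $\OO\bb'$ for a subspace $\bb'\subseteq\bb$.
\end{enumerate}
\end{lemma}

\begin{proof}
The largest proper $E$-stable ideal is
\[
I=\{f\mid(E^if)(0)=0\text{ for all }i\ge0\}.
\]
Let $r$ be maximal such that the derivations $E_j=E^{p^j}$ with $0\le j<r$ induce independent functionals on $\m/\m^2$. Then $P(E)\OO\subseteq\m$ for a monic $p$-polynomial $P$ of degree $p^r$. It follows that $P(E)\OO\subseteq I$, and that $I$ is defined by the conditions with $i<p^r$.

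Choose $z_0,\dots,z_{r-1}\in\m$ dual to these functionals. For multi-indices $a,b$ with entries less than $p$, the value of $E_0^{b_0}\cdots E_{r-1}^{b_{r-1}}z^a$ at $0$ is $a!$ if $b=a$, and is zero for all other $b$ with $|b|\le|a|$. Hence the $p^r$ monomials $z^a$ form a basis of $\OO/I$. If $r<N$, this shows that $I\not\subseteq\m^2$. If $r=N$, then $I=0$ and (a) follows, since $Ef=0$ implies $f-f(0)\in I$.

In the latter case, the $E_j$ form an $\OO$-basis of $\Der\OO$, in which $\ad E$ acts on the coefficients only. Now $\OO$ is a simple module for the algebra generated by $E$ and the multiplications, and its endomorphism ring is $\K$. So every $\OO$-submodule of $\Der\OO$ normalized by $E$ is generated by a subspace of $\sum_j\K E_j$. This gives (b).
\end{proof}

Iterating Jacobson's formula $(E+g)^p=E^p+g^p+E^{p-1}(g)$ gives, for a derivation $E$ and an element $g$ of a commutative algebra,
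\begin{equation}\label{eq:jacobson}
\textstyle(E+g)^{p^i}=E^{p^i}+\sum_{j=0}^{i}\big(E^{p^{i-j}-1}(g)\big)^{p^j}.
\end{equation}
This lets us prescribe the spectrum of a simple derivation by rescaling it.

\begin{lemma}\label{lem:rescale}
Let $E\in W$ be simple, and let $Q\in\K[T]$ be a separable monic $p$-polynomial of degree $p^N$. Then $v^{-1}E$ has characteristic polynomial $Q$ on $\OO$ for some $v\in1+\m$.
\end{lemma}

\begin{proof}
Let $P=\sum_ia_iT^{p^i}$ be as in Lemma \ref{lem:simple}, and let $\nabla=E+g$ with $g\in\OO\otimes\kk$. By \eqref{eq:jacobson}, the operator $P(\nabla)$ is multiplication by a function. It commutes with $\nabla$, so this function is constant. Evaluating at $0$, we get
\[
\textstyle P(\nabla)=\sum_{j=0}^N\ell_j(g)^{p^j},\qquad\text{where}\quad\ell_j(g)=\sum_{i=j}^Na_i^{1/p^j}\,(E^{p^{i-j}-1}g)(0).
\]
The functionals $\ell_0,\dots,\ell_N$ are independent by Lemma \ref{lem:simple}(a), and $\ell_N(g)=g(0)$. So there is $v\in1+\m$ with $\sum_j\ell_j(v)^{p^j}T^{p^j}=Q$.

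Let $\lambda$ be a root of $Q$ and take $g=-\lambda v$. Then $P(\nabla)=-Q(\lambda)=0$. The functionals $f\mapsto(\nabla^if)(0)$ with $i<p^N$ are unitriangular combinations of those for $E$, hence independent. Thus $P$ is the minimal polynomial of $\nabla$. As $P(0)=0$, the operator $E-\lambda v$ is singular. So each of the $p^N$ roots of $Q$ is an eigenvalue of $v^{-1}E$.
\end{proof}

Now let $\K=\F_q$. Apply Lemma \ref{lem:chi} to $\Lambda=\F_{p^N}$, with $w$ the multiplication by a generator of $\F_{p^N}^\times$. Then
\[
\textstyle Q(T)=\prod_{\lambda\in\Lambda}(T-\chi(\lambda))=T\,R(T)
\]
is a separable $p$-polynomial over $\K$, and $R$ is irreducible over $\K$. We call a simple derivation $\xi\in W$ with characteristic polynomial $Q$ a \emph{Singer element}. By Lemma \ref{lem:rescale}, every simple derivation can be rescaled to a Singer element. By Lemma \ref{lem:simple}(b), the characteristic polynomial of $\ad\xi$ on $W$ is $Q^m$. An element of $L$ whose eigenvalues are roots of $Q$ is separated.

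\begin{example}
In $W(1;1)$ over $\F_5$, the element $\xi=(1+2x^{(4)})\partial$ has characteristic polynomial $T(T^4-2)$, and $T^4-2$ is irreducible. So $\xi$ is a mate of every element outside $\F_5\xi$.
\end{example}

\subsection{Zassenhaus and Albert--Zassenhaus algebras}

An automorphism of $\OO$ is \emph{admissible} if it respects divided powers. The admissible automorphisms form a connected algebraic group, which acts on $\hat\OO$ and on $W$. Every substitution $x_i\mapsto x_i+f_i$ with $f_i\in\m^2$ defines one, and these substitutions preserve $u\OO$ for every $u\in\UU$ \cite[Propositions 1.6 and 1.8, Corollaries 1.7 and 1.19]{Skr19}. We also use the theorem that every automorphism of a Zassenhaus or Albert--Zassenhaus algebra over $\kk$ is induced by an admissible automorphism, see \cite{Kac74}, \cite{Skr91} and \cite[Chapters 6 and 7]{Str04}.

Let $m=2$. For $a\in\{0,1\}$, put
\[
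\omega_a=\exp\big(x_1^{(p^{n_1})}+ax_2\big)\,dx_1\wedge dx_2 .
\]
The following is a variant of the normal forms of Wilson \cite{Wil80} and Skryabin \cite{Skr19}. We give the proof because we need it over the ground field.

\begin{lemma}\label{lem:normal}
Over a perfect field, the following hold.
\begin{enumerate}[(a)]
\item Let $u\in\UU\setminus\OO$. After rescaling and possibly interchanging the variables, $u\,dx_1\wedge dx_2$ is a scalar multiple of $f\omega_a$ for some $f\in1+\m$ and $a\in\{0,1\}$.
\item For every $f\in1+\m$, an admissible automorphism takes $f\omega_a$ to $\omega_a$.
\item The algebra $H(\omega_a)$ contains a simple derivation.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $u\in\UU$, the operators $\nabla_i=\partial_i+\partial_i(u)/u$ on $\OO$ commute. By \eqref{eq:jacobson}, the power $\nabla_i^{p^{n_i}}$ is multiplication by a function. It commutes with $\nabla_1$ and $\nabla_2$, so it is a constant $\kappa_i(u)$. The same formula shows that $\kappa=(\kappa_1,\kappa_2)$ takes products to sums. If $\kappa(u)=0$, then the $\nabla_i$ have a common null vector $g\ne0$, so $ug$ is constant and $u\in\OO$. For the given $u$ we may therefore assume that $\kappa_1(u)\ne0$. Since
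\[
\kappa\big(\exp((bx_1)^{(p^{n_1})}+b'x_2)\big)=\big(b^{p^{n_1}},\,b'^{\,p^{n_2}}\big),
\]
the element $u$ is such an exponential, with $b\ne0$, times a unit of $\OO$. Now rescale the variables.

(b) Let $\lambda x^{(r)}$ be a term of least degree in $f-1$, and suppose that $x^{(r)}\ne\delta$. We can choose $i$ so that $x^{(r+e_i)}$ lies in $\OO$ and involves both variables. The substitution $x_i\mapsto x_i-\lambda x^{(r+e_i)}$ removes this term from $f$ and otherwise changes only terms of higher degree. Repeating this, we reach $f=1+\lambda\delta$. The substitution $x_1\mapsto x_1-\lambda\theta_2$ has Jacobian $1$ and fixes $\delta$. Since $\theta_2^{(j)}=0$ for $j\ge2$, it multiplies $\omega_a$ by $1-\lambda\theta_1\theta_2=f^{-1}$.

(c) Let $D=(1-x_2)\partial_2$ if $a=0$, and $D=-\partial_2$ if $a=1$. Then $D\omega_a=-\omega_a$ and $\partial_1\omega_a=\theta_1\omega_a$, so $E=\partial_1+\theta_1D$ annihilates $\omega_a$. As $D$ commutes with $\partial_1$ and with the functions of $x_1$, formula \eqref{eq:jacobson} gives $E^{p^{n_1}}=D$. An $E$-stable ideal is therefore stable under $\partial_2$ and $\partial_1$, so it is $0$ or $\OO$.
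\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite} for the first two families]
We first identify $L$. By Lemma \ref{lem:normal} over $\kk$, we may assume that $\bar L$ is $W(1;n)$ or $H(\omega_a)$. It is then stable under the standard Frobenius $\sigma_0$ of $W$, and $\sigma\sigma_0^{-1}$ is induced by an admissible automorphism. By Lang's theorem, $\sigma=g^{-1}\sigma_0g$ on $\bar L$ for an admissible $g$. So $L$ is isomorphic to the algebra of $\sigma_0$-fixed points of $g\bar L$. In the first case this is $W(1;n)$ over $\K$. In the second case, $g\bar L$ determines the form $g\omega_a$ up to a scalar, by (F1). So a multiple of this form is defined over $\K$, and by Lemma \ref{lem:normal} we may assume that $L$ is some $H(\omega_a)$ over $\K$.

Now $L$ contains a simple derivation $E$, namely $\partial$ or the one from Lemma \ref{lem:normal}(c). Rescale it to a Singer element $\xi=v^{-1}E$. In the first case, $\xi\in L$. In the second case, $\xi$ annihilates $v\omega_a$, because the contraction $\iota_\xi(v\omega_a)=\iota_E\omega_a$ is closed. By Lemma \ref{lem:normal}(b), we have $H(v\omega_a)\cong L$ over $\K$. So in both cases we may assume that $\xi\in L$.

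The characteristic polynomial of $\ad\xi$ on $L$ has degree $p^N$ and divides $T^2R^2$, so it equals $TR$. Thus $L^0(\xi)=\K\xi$, and $L^1(\xi)$ is an irreducible $\K[\ad\xi]$-module. By Lemma \ref{lem:separated}, the element $\xi$ is a mate of every $c\notin\K\xi$.

Finally, let $0\ne c\in\K\xi$. Take $s\ne0$ in the last nonzero term $L_{(l)}$ of the filtration. As $l\ge3$, we have $[[s,L],[s,L]]\subseteq L_{(2l-2)}=0$, so $1+\ad s$ is an automorphism. The simple derivation $\xi$ does not lie in $L_{(0)}\subseteq\m W$. Hence $[s,c]$ is a nonzero element of $L_{(0)}$, and $c+[s,c]\notin\K\xi$. This element has a mate, and therefore so does $c$.
\end{proof}

\subsection{Melikian algebras}

Let $p=5$ and $m=2$. The Melikian algebra is $\MM=W\oplus\OO\oplus\widetilde W$, where $\widetilde W$ is a copy of $W$. For $D,E\in W$, let $D\wedge E\in\OO$ be the determinant of their coefficients. The bracket extends that of $W$ by
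\begin{gather*}
[D,\widetilde E]=\widetilde{[D,E]}+2\dv(D)\widetilde E,\qquad[D,f]=D(f)-2\dv(D)f,\\
[\widetilde D,\widetilde E]=D\wedge E,\qquad[f,\widetilde E]=fE,\\
[f,g]=2(f\partial_1g-g\partial_1f)\widetilde\partial_2-2(f\partial_2g-g\partial_2f)\widetilde\partial_1,
\end{gather*}
where $\dv$ is the usual divergence \cite[Section 4.3]{Str04}. The algebra is graded, with $\widetilde\partial_i$, $1$, $\partial_i$ of degrees $-1$, $-2$, $-3$, and with each variable contributing degree $3$. Thus $\MM_{\ge0}=\m\MM$. The associated filtration is invariant under all automorphisms \cite{Kuz91}.

\begin{proof}[Proof of Theorem \ref{thm:finite} for Melikian algebras]
We first show that $\Aut(\MM)$ is connected. Conjugation by the grading torus contracts every automorphism to a graded one. The graded automorphisms act faithfully on $\MM_{-1}$, since this space generates $\MM_{<0}$ and is centralized by no nonzero element of $\MM_{\ge0}$. Their image in $\GL_2$ contains a Borel subgroup, generated by the grading torus and by triangular admissible linear substitutions of determinant $1$. So this image is connected. By Lang's theorem, we may assume that $L$ is $\MM$ over $\K$.

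By Lemmas \ref{lem:normal}(c) and \ref{lem:rescale}, there is a Singer element $\xi\in W$. Let $\xi_1,\xi_2$ be a basis of its centralizer $\bb$ for which $J=\xi_1\wedge\xi_2$ has constant term $1$. Then $J^5=1$, and $\dv(\xi_i)=\xi_i(J)/J$ because $\bb$ is abelian. Put
\[
z=J^2\in\OO,\qquad\eta_i=J^{-2}\widetilde\xi_i .
\]
The elements $\xi_1,\xi_2,z,\eta_1,\eta_2$ form an $\OO$-basis of $L$. Substituting into the definition and using $J^5=1$, we find
\begin{gather*}
[f\xi_i,g\eta_j]=(f\xi_ig+2g\xi_if)\eta_j-g\xi_j(f)\eta_i,\qquad[f\xi_i,gz]=(f\xi_ig-2g\xi_if)z,\\
[f\eta_1,g\eta_2]=fgz,\qquad[f\eta_i,g\eta_i]=0,\qquad[fz,g\eta_i]=fg\xi_i,\\
[fz,gz]=2(f\xi_1g-g\xi_1f)\eta_2-2(f\xi_2g-g\xi_2f)\eta_1 .
\end{gather*}
In particular, $\ad\xi$ acts on the coefficients only. It commutes with $\ad\eta_1$, which is the nilpotent map
\[
f\xi_2\mapsto\xi_1(f)\eta_2-2\xi_2(f)\eta_1,\quad f\eta_2\mapsto fz,\quad fz\mapsto-f\xi_1,\quad f\xi_1\mapsto-\xi_1(f)\eta_1,\quad f\eta_1\mapsto0 .
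\]

Consider the separated element $y=\xi+\eta_1$. The space $C=L^0(y)$ is the $\K$-span of our five basis elements, and $L^1(y)=\OO'C$, where $\OO'=\xi(\OO)$ is irreducible under $\xi$. The derivation $\xi_1$ is nonzero and commutes with $\xi$, so it is invertible on $\OO'$. Hence $L^1(y)$ has dimension $5$ over the field $\K[T]/(R)$, and $\ad\eta_1$ acts on it as a single Jordan block. Both $\ad\xi$ and $\ad\eta_1$ are polynomials in $\ad y$. So the $\K[\ad y]$-submodules of $L^1(y)$ are the sums of initial segments of
\[
\OO'\eta_1,\quad\OO'\xi_1,\quad\OO'z,\quad\OO'\eta_2,\quad\OO'\xi_2 .
\]

Let $c\notin C+\OO\xi_1+\OO\eta_1$, and let $M$ be the Lie ring generated by $c$ and $y$. By Lemma \ref{lem:separated}, the projection of $M$ to $L^1(y)$ is contained in $M$ and is one of these submodules. By the choice of $c$, it contains $\OO'z$. Over $\kk$, an eigenvector $f$ of $\bb$ in $\OO'\otimes\kk$ is a unit, since it generates a $\xi$-stable ideal. For $g=f^2$, the function $f\xi_1g-g\xi_1f$ is a nonzero multiple of $f^3$, which is not constant. By bilinearity, some element of $[\OO'z,\OO'z]$ has a nonconstant coefficient at $\eta_2$. Thus $M\supseteq\OO'\eta_2$. In the same way, some element of $[\OO'z,\OO'\eta_2]$ has a nonconstant coefficient at $\xi_2$. Therefore $M\supseteq L^1(y)$, and $M=L$.

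The same argument applies to the basis $\xi_2,-\xi_1$, so every $c\notin C$ has a mate. Finally, let $0\ne c\in C$. As $C\cap\m\MM=0$, the lowest term of $c$ has negative degree. The defining formulas then show that $[s,c]\ne0$ for some $s$ in the top component $\delta\widetilde W$. This component has degree greater than $6$, so $1+\ad s$ is an automorphism and $[s,c]\in\m\MM$. Hence $c+[s,c]\notin C$, and $c$ has a mate.
\end{proof}

This completes the proof of Theorem \ref{thm:B}. As a consequence we obtain the analogue of Thompson's solvability criterion, which was proved for infinite fields of characteristic $p>5$ in \cite{GKNP03}.

\begin{corollary}
A finite Lie algebra of characteristic $p>3$ is solvable if all of its $2$-generated subalgebras are solvable.
\end{corollary}

\begin{proof}
A nonsolvable algebra has a simple subquotient. Lift a generating pair.
\end{proof}

\section{Infinite fields}\label{sec:infinite}

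\begin{proposition}
Let $L$ be a simple Lie algebra over an infinite perfect field $\F$, with $\bar L$ in the list of Theorem \ref{thm:A}. Then $L$ is $3/2$-generated.
\end{proposition}

\begin{proof}
Every algebra in the list is defined over $\F_p$, in case (iii) by Lemma \ref{lem:normal}. An element $c\in\bar L$ has no mate exactly when all determinants formed from $\dim\bar L$ Lie monomials in $c$ and $y$ vanish identically in $y$. So these elements form a closed subvariety defined over $\F_p$. By Theorems \ref{thm:C} and \ref{thm:finite}, it has no nonzero point over any finite field, and so it is $\{0\}$. Thus $\bar L$ is $3/2$-generated over $\kk$.

As $\F$ is perfect, $L\otimes_\F\kk$ is a product of copies $L_1,\dots,L_r$ of $\bar L$, and a nonzero $c\in L$ has a nonzero component $c_i$ in each. The mates of $c_i$ form a nonempty open set, so by Engel's theorem there is a mate $y_i$ with $\ad y_i$ not nilpotent. After rescaling, the $\ad y_i$ have pairwise distinct characteristic polynomials.

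The subalgebra generated by $c$ and $y=(y_1,\dots,y_r)$ projects onto each $L_i$. The kernels of these projections are distinct, since no isomorphism $L_i\to L_j$ with $i\ne j$ takes $y_i$ to $y_j$. As the $L_i$ are nonabelian and simple, the subalgebra is the whole product. So the mates of $c$ form a nonempty open subset of $L\otimes_\F\kk$, and this subset meets the dense set $L$.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

By the classification theorem \cite{PS08}, the following result completes the proof of Theorem \ref{thm:A}. As in the graded case \cite{Boi09}, we look for an element without a mate at the top of the filtration.

\begin{theorem}
Let $L$ be a simple Lie algebra over a perfect field. Suppose that $\bar L$ is of Cartan type, and is neither a Zassenhaus nor an Albert--Zassenhaus algebra. Then some nonzero $c\in L$ has no mate, even in $\bar L$.
\end{theorem}

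\begin{proof}
By (F1), the filtration of $\bar L$ is defined over $\K$. Take a nonzero $c\in L$ in its last nonzero term. In type $\mathsf S$ we make a specific choice. There the last term is $\g_h\cong\bigwedge^2V$. The matrices that are strictly triangular in a rational basis $v_1,\dots,v_m$ of $V$ annihilate exactly one line of it. This line is defined over $\K$, and we take $c$ on it. So the lowest term of $c$ is a multiple of $v_1(\delta)v_2-v_2(\delta)v_1$.

Suppose that $c$ and $y$ generate $\bar L$. We will use the following observation.
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{If an $\OO$-submodule $Z\subseteq W$ contains $c$, is a subalgebra, and is normalized by $y$, then $Z=W$.}
\end{equation}
Indeed, $\bar L\subseteq\kk y+Z$, and so $\bar L=[\bar L,\bar L]\subseteq Z$. Now apply (F1) and Nakayama's lemma.

We claim that $y$ is a simple derivation. If not, by Lemma \ref{lem:simple} it stabilizes a proper ideal $I$ containing an element $f\notin\m^2$. By (F4), all terms of $c$ have degree at least $d-3$, while $W$ has top degree $d-1$. So $\m^3c=0$, and in particular $f^{p-1}c=0$. We can take $f$ as one of the variables of the truncated polynomial ring $\OO$, so the annihilator of $f^{p-1}$ is $f\OO$. Thus $c\in IW$, which contradicts \eqref{eq:star}.

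By Lemma \ref{lem:simple}, the only functions in $\OO$ killed by $y$ are the constants, and $W=\OO\otimes\bb$, where the centralizer $\bb$ of $y$ is abelian. By \eqref{eq:star},
\begin{equation}\label{eq:full}
c\notin\OO\bb'\quad\text{for every proper subspace }\bb'\subset\bb .
\end{equation}
We now derive a contradiction in each type.

\smallskip
\emph{Type $\mathsf W$.} We have $c\in\delta W=\delta\bb$. Since $m\ge2$, this contradicts \eqref{eq:full}.

\smallskip
\emph{Type $\mathsf S$.} Define $\dv_\omega\colon W\to\OO$ by $D\omega=\dv_\omega(D)\,\omega$. Let $\xi_1,\xi_2\in\bb$ have constant terms $v_1,v_2$. The function $a_i=\dv_\omega(\xi_i)$ is killed by $y$, so it is constant, and $\dv_\omega(f\xi_i)=(\xi_i+a_i)f$. The operators $\xi_i+a_i$ commute, and therefore
\[
c'=\big((\xi_1+a_1)\delta\big)\,\xi_2-\big((\xi_2+a_2)\delta\big)\,\xi_1
\]
satisfies $\dv_\omega(c')=0$. After rescaling $c$, the elements $c$ and $c'$ have the same term of degree $d-2$. So $c-c'=\delta v$ with $v\in V$, and
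\[
0=\dv_\omega(\delta v)=v(\delta)+\delta\dv_\omega(v)
\]
forces $v=0$. Hence $c\in\OO\xi_1+\OO\xi_2$. Since $m\ge3$, this contradicts \eqref{eq:full}.

\smallskip
\emph{Type $\mathsf K$.} The kernel of the contact form is an $\OO$-submodule of $W$ normalized by $y$. By Lemma \ref{lem:simple}(b) it has the form $\OO\bb'$, and so it is closed under brackets. This is absurd, since $d\omega$ is nondegenerate on it.

\smallskip
\emph{Type $\mathsf H$.} For $\xi,\xi'\in\bb$, the function $\omega(\xi,\xi')\in u\OO$ is killed by $y$. By nondegeneracy one of these functions is a unit, and we may replace $u$ by it without changing $u\OO$. All of them are then constant multiples of $u$. Likewise, $\xi(u)/u\in\OO$ is killed by $y$ and so is constant. Thus $\omega=u\beta$ and $du=u\alpha$, where $\alpha$ and $\beta$ have constant coefficients with respect to a basis of $\bb$. As $\bb$ is abelian, $\beta$ is closed, and
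\[
0=d\omega=u\,\alpha\wedge\beta .
\]
If $m\ge4$, the nondegeneracy of $\beta$ forces $\alpha=0$, so $u$ is constant. If $m=2$, then $u\in\OO$ because $\bar L$ is not an Albert--Zassenhaus algebra. In both cases $\omega$ has coefficients in $\OO$.

For $D,E\in\bar L$ we have $\iota_{[D,E]}\omega=d\big(\omega(E,D)\big)$. Since $\bar L$ is perfect, it follows that $\iota_y\omega=df$ for some $f\in\OO$. Now $y(f)=\omega(y,y)=0$, so $f$ is constant and $y=0$. This final contradiction completes the proof.
\end{proof}

\end{document}
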